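\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}

\begin{document}

\title[Two transfers suffice]{Two transfers suffice: a short proof of the
Goel--Jeffries--Singh exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite linear group without transvections, acting on a polynomial
ring $R$. Goel, Jeffries and Singh proved that the transfer identifies the top
local cohomology of $R^G$ with the $G$-coinvariants of the top local cohomology
of $R$. We give a short elementary proof. We choose a system of parameters whose
first two members are transfers, and the theorem becomes a calculation with
fractions.
\end{abstract}

\maketitle

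\section{Introduction}

Let $K$ be any field, and let $G$ be a finite subgroup of $\GL_n(K)$, $n\ge1$,
regarded as a group of automorphisms of $R=K[x_1,\dots,x_n]$. Put $S=R^G$, and
let $\m$ and $\n$ be the homogeneous maximal ideals of $R$ and $S$. The
\emph{transfer} is the $S$-linear map $\Tr=\sum_{g\in G}g\colon R\to S$. Its
image $T$ is a homogeneous ideal of $S$, whose elements we call transfers. An
element $g\in G$ is a \emph{transvection} if the matrix $g-1$ is nilpotent of
rank one.

\begin{theorem}[{Goel--Jeffries--Singh \cite[Theorem 3.1]{GJS}}]
If $G$ contains no transvections, then the sequence
\[
\bigoplus_{g\in G}H^n_\m(R)\xrightarrow{\ \alpha\ }H^n_\m(R)
\xrightarrow{\ \Tr\ }H^n_\n(S)\longrightarrow 0
\]
is exact, where $\alpha\bigl((\eta_g)_g\bigr)=\sum_g(1-g)\eta_g$.
\end{theorem}

\subsection*{Previous work}
The simplest earlier proof that we know is the one in \cite{GJS}. It has three
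parts.
\begin{enumerate}
\item[(a)] The ideal $T$ has height at least two. This is proved by extending to
an algebraically closed field, finding a suitable point on a given hypersurface,
factoring the transfer through the stabilizer of that point, and separating the
points of its orbit.
\item[(b)] The analogous sequence of fraction fields is exact, by the normal
basis theorem and a dimension count.
\item[(c)] A three-part comparison lemma carries (a) and (b) over to local
cohomology. It uses Grothendieck's vanishing theorem and long exact sequences.
\end{enumerate}

The graded dual of the theorem gives an isomorphism $\omega_S\cong(\omega_R)^G$
of canonical modules. Peskin \cite{Peskin} obtained this with a Cohen--Macaulay
hypothesis on $S$; see \cite[Remark 3.2]{GJS}. It also follows from Broer's
description of $\omega_S$ through the Dedekind different
\cite[Corollary 7]{Broer}, as recorded recently by Maithani, Singh and Watanabe
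\cite[\S2]{MSW}. Fleischmann and Woodcock \cite{FW} describe canonical modules
for actions on factorial domains, using differents and class groups. Hashimoto
\cite{Hashimoto} treats group schemes by equivariant duality; for finite groups
his hypothesis excludes all pseudoreflections.

\subsection*{What is new}
Our contribution is the proof. The observation is that, if two of the parameters
are transfers, then each localization in the \v Cech presentation of $H^n_\m(R)$
contains an element of transfer~$1$. Such elements let us write down the
required preimages under $\Tr$ and $\alpha$.

This removes (b) and (c). We need no normal basis theorem, vanishing theorem,
long exact sequence or duality. The only cost is a constraint on the first two
choices in the usual construction of a system of parameters. We still need the
content of (a), and prove it in one paragraph over the given field. The final
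calculation also applies to arbitrary equivariant modules over arbitrary
commutative rings (Section~\ref{sec:general}).

The individual tools are classical. Step~1 below is the argument for
surjectivity of the trace under tame ramification; for transfer ideals and
inertia groups in general, see \cite[\S1]{LP}. Choosing parameters in an ideal
that annihilates group cohomology, as $T$ does, is familiar from work on the
depth of invariant rings \cite{Kemper,LP}. Identity~\eqref{eq:identity} is the
one behind the additive form of Hilbert's Theorem~90; compare
\cite[Chapter XII]{CE}.

\subsection*{Standard facts used}
Besides Cauchy's theorem, Krull's height theorem, unique factorization in $R$,
and the finiteness of $R$ over $S$ (which gives $\sqrt{\n R}=\m$), we use the
following.

\smallskip\noindent
\emph{Dedekind's lemma.} Distinct ring homomorphisms from a ring to a domain $D$
are linearly independent over $D$.

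\smallskip\noindent
\emph{Homogeneous prime avoidance} \cite[Lemma 1.5.10]{BH}. If a homogeneous
ideal $J\subseteq\n$ of $S$ lies in none of finitely many given primes, then
some homogeneous element of $J$ lies in none of them.

\smallskip\noindent
\emph{The \v Cech description} \cite[\S3.5]{BH}. Let $y_1,\dots,y_n$ be a
homogeneous system of parameters for $S$, and put $y=y_1\cdots y_n$ and
$z_i=y/y_i$. Then
\begin{equation}\label{eq:cech}
H^n_\m(R)=R_y\Big/\sum_{i=1}^n R_{z_i},
\qquad
H^n_\n(S)=S_y\Big/\sum_{i=1}^n S_{z_i},
\end{equation}
where subscripts denote localization, and $G$ and $\Tr$ act on numerators.

\section{The proof}

\subsection*{Step 1. No prime $\q$ of $R$ of height at most one contains $T$}
Let $\pi\colon R\to R/\q$ be the quotient map, and consider the subgroup
$I=\{g\in G:\pi\circ g=\pi\}$. Each homomorphism occurring in the sum
$\pi\circ\Tr=\sum_g\pi\circ g$ occurs exactly $|I|$ times. If $T\subseteq\q$,
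this sum is zero, so $|I|=0$ in $K$ by Dedekind's lemma. Then $K$ has
characteristic $p>0$, and $I$ contains an element $g$ of order $p$. The linear
forms $g(x_j)-x_j$ lie in the proper principal ideal $\q$, so they are
proportional. Thus the matrix $g-1$ has rank one, and $(g-1)^p=g^p-1=0$. So $g$
is a transvection, a contradiction.

\subsection*{Step 2. The parameters can be chosen with every $z_i$ in $T$}
If $n=1$, then $G\subseteq K^\times$ has order invertible in $K$, and
$z_1=1=\Tr(1/|G|)$ for any choice of $y_1$.

Let $n\ge2$, and suppose that $y_1,\dots,y_{i-1}$ have been chosen, where
$1\le i\le n$. A minimal prime of $(y_1,\dots,y_{i-1})R$ has height at most
$i-1$. So it does not contain $\n$, and if $i\le2$ it does not contain $T\n$,
by Step~1. Choose a homogeneous $y_i$ outside all these primes, taking
$y_i\in T\n$ if $i\le2$, and $y_i\in\n$ otherwise. Each choice raises the height
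by one, so $y_1,\dots,y_n$ is a system of parameters for $R$, and hence for $S$.
Every $z_i$ is a multiple of $y_1$ or $y_2$ in $S$, so it lies in $T$.

\subsection*{Step 3. Exactness}
Use these parameters in \eqref{eq:cech}. Write $z_i=\Tr(a_i)$ with $a_i\in R$,
and put $e_i=a_i/z_i$. Then
\[
e_i\in R_{z_i}\qquad\text{and}\qquad\Tr(e_i)=1 .
\]
The transfer is surjective on local cohomology, since $s=\Tr(e_1s)$ for all
$s\in S_y$. Also $\Tr\circ\,\alpha=0$, since $\Tr\circ\,g=\Tr$ for all $g\in G$.

Now let $f\in R_y$ represent a class in the kernel of the transfer. This means
that $\Tr(f)=\sum_i s_i$ with $s_i\in S_{z_i}$. Since $e_is_i\in R_{z_i}$, the
fraction $h=f-\sum_i e_is_i$ represents the same class, and $\Tr(h)=0$ in $S_y$.
Therefore
\begin{equation}\label{eq:identity}
\sum_{g\in G}(1-g)\bigl(g^{-1}(e_1)\,h\bigr)=\Tr(e_1)\,h-e_1\Tr(h)=h .
\end{equation}
So $[f]=[h]$ lies in the image of $\alpha$. This proves the theorem. \qed

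\section{The same calculation for other rings and modules}\label{sec:general}

This section is not needed for the theorem. It records that Step~3 uses nothing
about $R$ except the existence of the elements $e_i$.

\begin{proposition}
Let a finite group $G$ act on a commutative ring $B$. Let $M$ be a $B$-module
with an additive $G$-action such that $g(bm)=g(b)g(m)$. Let
$y_1,\dots,y_n\in B^G$, where $n\ge2$ and $y_1,y_2\in\Tr(B)$. Then the sequence
of \v Cech cohomology modules on $y_1,\dots,y_n$,
\[
\bigoplus_{g\in G}\check H^n(M)\xrightarrow{\ \alpha\ }\check H^n(M)
\xrightarrow{\ \Tr\ }\check H^n(M^G)\longrightarrow0,
\]
is exact.
\end{proposition}

\begin{proof}
With $y$ and $z_i$ as before, $\check H^n(N)$ is by definition the cokernel of
$\bigoplus_iN_{z_i}\to N_y$. Each $z_i$ lies in the ideal $\Tr(B)$ of $B^G$, so
there is an $e_i\in B_{z_i}$ with $\Tr(e_i)=1$. Now repeat Step~3 with
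$f\in M_y$, $s\in(M^G)_y$ and $s_i\in(M^G)_{z_i}$, reading each equation after
localization at $y$.
\end{proof}

Suitable parameters are sometimes already at hand. For the alternating group
$A_3$ permuting the variables of $\mathbb F_3[x_1,x_2,x_3]$, as in
\cite[Example 5.2]{GJS}, the elementary symmetric polynomials will do: the first
two are $\Tr(x_1)$ and $\Tr(x_1x_2)$.

\end{document}
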